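\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\mw}{\mathsf{mw}}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

\title{Unbounded Knapsack, CoinChange and Residue Table:\\ A Short Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

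\begin{document}
\maketitle

\begin{abstract}
Unbounded SubsetSum asks which integers are sums of given weights from $[1,u]$, with repetition allowed. Deng, Mao and Zhong solved two of its generalizations in deterministic near-linear time: All-Target CoinChange, for targets up to $t$, in $\Ot(u+t)$ time, and Residue Table in $\Ot(u)$ time. They also solved All-Target Unbounded Knapsack in $\Ot(T(u)+t)$ time, where $T(u)$ is the cost of a $(\min,+)$ convolution of length $u$.

We give a short proof of all three results. The original proof relies on a general deterministic algorithm for finding many witnesses of a convolution. Ours replaces that algorithm by a greedy choice among residue classes. The remaining work is done by the textbook dynamic program, restricted to short lists of candidate items. For Unbounded Knapsack we also save a logarithmic factor.
\end{abstract}

\section{Introduction}

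\subsection{Background}

Let $W$ be a set of integer weights in $[1,u]$, each available in unlimited supply. In \emph{All-Target Unbounded SubsetSum} we must decide, for every $c\le t$, whether some multiset of weights adds up to $c$. A few fast Fourier transforms settle this in $\Ot(u+t)$ time.\footnote{We write $\Ot$ for bounds that ignore polylogarithmic factors.}

The task becomes harder once we have to optimize. \emph{All-Target CoinChange} asks for the fewest summands for each $c$. \emph{All-Target Unbounded Knapsack} gives every weight a profit and asks for the largest total profit for each $c$. \emph{Residue Table}, which comes from the work of Brauer and Shockley on the Frobenius problem \cite{BS62}, asks for the least attainable sum in each residue class modulo one of the weights.

Chan and He \cite{CH20} solved the first problem in $\Ot(t^{4/3})$ time and the first two in $\Ot(u^2+t)$ time. Klein \cite{Kle22} solved the third in $\Ot(u^{3/2})$ time. For a single target, Axiotis and Tzamos \cite{AT19} reduced Unbounded Knapsack to $(\min,+)$ convolutions of length $O(u)$, and Cygan et al.\ \cite{CMWW19} gave a reduction in the opposite direction.

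Deng, Mao and Zhong \cite{DMZ23} then obtained the bounds quoted in the abstract, using a technique they called \emph{witness propagation}. Jin \cite{Jin24} later adapted this technique to 0-1 Knapsack. The proof in \cite{DMZ23} is the only earlier proof of the three bounds that we know of, and it is our point of comparison.

\subsection{Main results}

We reprove Theorems 5.2, 5.9 and 5.10 of \cite{DMZ23}. All algorithms and reductions below are deterministic.

\begin{description}
\item[All-Target Unbounded Knapsack (Theorem \ref{thm:knapsack})] Time $O(T(u)\log^2u+t\log u)$. The bound in \cite{DMZ23} is $O(T(u)\log^3u+t\log^2u)$.
\item[All-Target CoinChange (Theorem \ref{thm:coin})] Time $O(u\polylog u+t\log u)$.
\item[Residue Table (Theorem \ref{thm:residue})] Time $O(u\polylog u)$.
\end{description}

The only outside facts we use are fast polynomial multiplication and Chebyshev's bound on the size of primes. We make no attempt to optimize the exponent in $\polylog u$.

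\subsection{Technical overview}

We keep the two-phase plan of \cite{DMZ23}. Ties between solutions are broken by an order on the items. Convolutions handle the \emph{kernels}, the targets whose chosen solution repeats no item, and the other targets are reached by propagation. Both phases become simpler, and the larger saving is in the first.

\paragraph{Hitting sets without witnesses}
For CoinChange and Residue Table, the main difficulty is to construct an order under which the minimum witnesses of some boolean convolutions can be found. The idea of \cite{DMZ23} is to move to the front a half of the items that hits every large witness set, and to recurse on that half. To find the half, they first compute logarithmically many witnesses from each set. This step \cite[Lemma 5.6]{DMZ23} is not proved there. It is referred to the derandomization of Alon and Naor \cite{AN96}, which uses almost independent sample spaces, or to the peeling algorithm of Aumann et al.\ \cite{ALLT11}.

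We observe that a large set can be hit without knowing any of its elements. Split the items into residue classes modulo a few small primes. A large witness set meets many classes, and convolutions tell us which ones, so we can build the hitting set greedily out of \emph{whole classes}. In a small witness set, every element is alone in some class, so the same classes reveal it. Thus no separate witness-finding algorithm is needed.

\paragraph{Propagating a single item}
The propagation in \cite{DMZ23} passes entire solutions between targets and compares them lexicographically. We pass one item, as a candidate for the usual recurrence. Extra candidates are harmless, so we only have to check that the right one arrives. We also avoid the preliminary reduction to $t\le u^2$ and the separate structural lemmas for Residue Table. One lemma and its two corollaries serve all three problems.

\section{Preliminaries}

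Of several items with the same weight, only a most profitable one matters, and we discard the others while reading the input. We therefore identify an \emph{item} with its weight and write $W\subseteq\{1,\dots,u\}$ for the set of items. We assume $u\ge2$. A \emph{solution} for $c$ is a multiset of items with sum $c$, and $c$ is \emph{feasible} if it has a solution. The \emph{support} $\supp(x)$ of a solution $x$ is the set of items occurring in it.

Given profits $p:W\to\mathbb Z$, let $f(c)$ be the largest total profit of a solution for $c$. Solutions attaining it are \emph{optimal}. We have $f(0)=0$, and we put $f(c)=-\infty$ for infeasible $c$, including negative $c$.

\problembox{All-Target Unbounded Knapsack}{The items $W$, their profits $p$, and a bound $t$.}{Compute $f(1),\dots,f(t)$.}
\problembox{All-Target CoinChange}{The items $W$ and a bound $t$.}{Compute $f(1),\dots,f(t)$ when every profit is $-1$.}
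\problembox{Residue Table}{The items $W$ and a distinguished item $w_1\in W$.}{Find the least feasible sum in each residue class modulo $w_1$ that contains one.}

\begin{definition}[witnesses]
An item $w$ is a \emph{witness} of a feasible $c>0$ if $f(c)=f(c-w)+p(w)$, or equivalently if $w$ occurs in an optimal solution for $c$. Given an order on $W$, the \emph{minimum witness} $\mw(c)$ is the witness of $c$ that comes earliest.
\end{definition}

Every item satisfies $f(c)\ge f(c-w)+p(w)$, so $\mw(c)$ is the earliest item maximizing $f(c-w)+p(w)$.

We work on a word RAM on which the sums and profits that arise fit in $O(1)$ words. The $(\min,+)$ convolution of arrays $a$ and $b$ is the array $c\mapsto\min_i(a[i]+b[c-i])$. Let $T(u)\ge u$ bound the time to compute it for integer arrays of length $u$. Negating the entries gives $(\max,+)$ convolution, where a sufficiently negative number can stand for $-\infty$. Polynomials of degree $\Ot(u)$ with integer coefficients of $O(\log u)$ bits can be multiplied deterministically in $\Ot(u)$ time \cite{SS71}. Throughout the paper,
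\[
k=\lfloor\log_2(u^2+1)\rfloor .
\]

\section{Combinatorial Properties}

Fix any order on $W$. Following minimum witnesses gives an optimal solution for each feasible target:
\[
\sol(0)=\emptyset,\qquad \sol(c)=\sol(c-\mw(c))+\{\mw(c)\}.
\]
Here $+$ and $-$ on multisets add and remove copies. These are the lexicographically chosen solutions of \cite{Kle22,DMZ23}, although we will not need that description. The next lemma is the optimal substructure property of \cite{DMZ23}, which we prove from the definition above.

\begin{lemma}\label{lem:sub}
If $w$ occurs in $\sol(c)$, then $\sol(c-w)=\sol(c)-\{w\}$.
\end{lemma}
\begin{proof}
We use induction on $c$. Let $a=\mw(c)$. If $w=a$, the claim is the definition. Otherwise $\sol(c)-\{w\}$ is an optimal solution for $c-w$ that contains $a$, so $a$ is a witness of $c-w$. Every witness of $c-w$ is also a witness of $c$, because adding $w$ to an optimal solution for $c-w$ gives an optimal solution for $c$. Hence $\mw(c-w)=a$. Since $w$ occurs in $\sol(c-a)$, induction gives
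\[
\sol(c-w)=\sol(c-a-w)+\{a\}=\sol(c-a)-\{w\}+\{a\}=\sol(c)-\{w\}.\qedhere
\]
\end{proof}

Counting subset sums, as Eisenbrand and Shmonin do \cite{ES06}, now bounds the support independently of the target.

\begin{cor}\label{cor:support}
For every feasible $c$ we have $|\supp(\sol(c))|\le k$.
\end{cor}
\begin{proof}
By repeated use of Lemma \ref{lem:sub}, each subset $X$ of the support equals $\sol(\sum_{w\in X}w)$. Distinct subsets therefore have distinct sums, and all these sums lie in $[0,u^2]$.
\end{proof}

Call a feasible $c>0$ a \emph{kernel} if no item is repeated in $\sol(c)$. The solution of a kernel has at most $k$ items, so every kernel lies in $[1,ku]$.

\begin{cor}\label{cor:parent}
If a feasible $c>0$ is not a kernel, then some item $w$ of $\sol(c)$ satisfies $w\in\supp(\sol(c-w))$ and $\mw(c-w)=\mw(c)$.
\end{cor}
\begin{proof}
Take a repeated item $w$. By Lemma \ref{lem:sub}, $\sol(c-w)$ and $\sol(c)$ have the same support. The minimum witness of either target is the earliest item of this support.
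\end{proof}

\section{Witness Propagation}

We give each target $c$ a list $L[c]$ of candidate items and run the usual dynamic program on these candidates only. The initial lists must cover the kernels.

\begin{definition}[seed lists]
\emph{Seed lists} for an order on $W$ are lists $L[c]$ of at most $k$ items each, such that $\mw(c)\in L[c]$ for every kernel $c$, and $L[c]$ is empty unless $c$ is feasible and lies in $[1,ku]$.
\end{definition}

\begin{algorithm}[H]
\caption{Propagation from seed lists}\label{alg:prop}
\begin{algorithmic}[1]
\State $F[0]\gets0$ and $S[0]\gets\emptyset$; unassigned entries of $F$ count as $-\infty$
\For{$c=1,2,\dots,t$}
  \If{$L[c]$ is not empty}
    \State $a\gets$ the earliest item of $L[c]$ among those maximizing $F[c-a]+p(a)$\label{line:pick}
    \State $F[c]\gets F[c-a]+p(a)$ and $S[c]\gets S[c-a]\cup\{a\}$\label{line:set}
    \For{$w\in S[c]$}
      \State append $a$ to $L[c+w]$\label{line:push}
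    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

``Earliest'' always refers to the order on $W$. Note that line \ref{line:push} steps forward by $w$, but the item it passes on is $a$.

\begin{lemma}\label{lem:prop}
Given an order and seed lists, Algorithm \ref{alg:prop} computes $f(1),\dots,f(t)$ in $O(u\log^2u+t\log u)$ time.
\end{lemma}
\begin{proof}
Only feasible targets ever receive candidates, so infeasible targets keep the value $-\infty$. For feasible $c>0$ we show by induction that line \ref{line:pick} picks $\mw(c)$. Line \ref{line:set} then sets $F[c]=f(c)$ and $S[c]=\supp(\sol(c))$.

The values at smaller targets are correct, so $\mw(c)$ is the earliest maximizer among all items. It is therefore enough to show that $\mw(c)\in L[c]$. For a kernel this holds from the start. Otherwise, take $w$ from Corollary \ref{cor:parent}. At target $c-w$ we had $w\in S[c-w]$, so line \ref{line:push} appended $\mw(c-w)=\mw(c)$ to $L[c]$.

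The seed lists have at most $k^2u$ entries. By Corollary \ref{cor:support}, each target copies at most $k$ items and creates at most $k$ new entries. Each entry is examined at most once.
\end{proof}

The same algorithm computes the residue table if it skips residues that it has already seen.

\begin{lemma}\label{lem:propmod}
Given an order and seed lists, for any choice of profits, Residue Table can be solved in $O(u\log^3u)$ time.
\end{lemma}
\begin{proof}
Call $c$ a \emph{leader} if it is the least feasible sum in its class modulo $w_1$. If $c$ is a leader and $w$ occurs in $\sol(c)$, then $c-w$ is a leader too. Indeed, a smaller feasible $c'\equiv c-w$ would give a feasible $c'+w\equiv c$ below $c$.

Run Algorithm \ref{alg:prop} with no bound $t$, visiting the targets with nonempty lists in increasing order. Skip a target if an earlier one with the same residue has been processed, where $0$ counts as processed. We claim, by induction on $c$, that exactly the leaders are processed and that line \ref{line:pick} picks their minimum witnesses.

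An infeasible $c$ is never visited, and a feasible non-leader is skipped because its leader came first. If $c>0$ is a leader, its residue is new. The proof of Lemma \ref{lem:prop} needs the target $c-w$ to supply $\mw(c)$, unless $c$ is a kernel, and the target $c-\mw(c)$ to evaluate it. Both are leaders, so both have been processed. Every other entry of $F$ is correct or $-\infty$, so no other candidate can displace $\mw(c)$. This proves the claim.

There are at most $w_1\le u$ leaders, and hence $O(k^2u)$ list entries in total. Storing $F$, $S$ and $L$ in balanced search trees keyed by the target costs $O(\log u)$ per operation.
\end{proof}

\section{Kernel Computation}

It remains to choose an order and find seed lists. Let $f_j(c)$ be the largest profit of a solution for $c$ with exactly $j$ items, counting multiplicity, or $-\infty$ if there is none. For $1\le j\le k$ and $1\le c\le ku$, define the witness set
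\[
A_j(c)=\{w\in W: f_{j-1}(c-w)+p(w)=f_j(c)>-\infty\}.
\]

\begin{lemma}\label{lem:seed}
For any order, we obtain seed lists by putting into $L[c]$ the earliest element of each nonempty $A_j(c)$.
\end{lemma}
\begin{proof}
Each list gets at most $k$ items, and infeasible targets get none. Let $c$ be a kernel, and let $j\le k$ be the number of items in $\sol(c)$. Then $f_j(c)=f(c)$, so $A_j(c)$ consists of the items that occur in optimal solutions for $c$ with $j$ items. These are all witnesses of $c$, and $\mw(c)$ is among them. It is therefore the earliest element of $A_j(c)$.
\end{proof}

\subsection{Minimum Witnesses from \texorpdfstring{$(\max,+)$}{(max,+)} Convolution}

For general profits we store the witness in the low-order digits, as in \cite{DMZ23}.

\begin{theorem}\label{thm:knapsack}
All-Target Unbounded Knapsack has an algorithm with running time $O(T(u)\log^2u+t\log u)$.
\end{theorem}
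\begin{proof}
Order the items by weight. For $j=1,\dots,k$, take the $(\max,+)$ convolution of $(u+1)f_{j-1}$ with the array that holds $(u+1)p(w)-w$ at each $w\in W$ and $-\infty$ elsewhere. Profits are integers and $1\le w\le u$, so a finite entry at position $c$ equals $(u+1)f_j(c)-\min A_j(c)$. Division by $u+1$ recovers both $f_j(c)$ and $\min A_j(c)$.

The finite part of $f_{j-1}$ fits in at most $k$ blocks of length $u$, so $k^2$ convolutions of length $u$ suffice in total. Now apply Lemmas \ref{lem:seed} and \ref{lem:prop}.
\end{proof}

\subsection{Minimum Witnesses from Residue Classes}

When all profits are $-1$, polynomial multiplication gives the size and the sum of $A_j(c)\cap C$, for any chosen $C\subseteq W$ and all $j,c$ at once. The next lemma needs no other access to the sets. This query model is the one in \cite{ALLT11}, and the recursive halving comes from \cite{DMZ23}. The proof uses three familiar devices: reading a lone witness from a sum \cite{AGMN92,Sei95}, separating integers modulo small primes (see, e.g., \cite{EGH07}), and the greedy rule for weighted set cover \cite{Chv79}.

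\begin{lemma}\label{lem:order}
Let $A_1,\dots,A_N$ be unknown subsets of $W$. A \emph{query} $C\subseteq W$ returns, for every $r$, the size of $A_r\cap C$ and the sum of its elements. With $\polylog(Nu)$ queries and $(N+u)\polylog(Nu)$ further time, we can deterministically find an order on $W$ together with the earliest element of every nonempty $A_r$.
\end{lemma}

Put $K=\lceil4(1+\ln N)\rceil$ and $P=2K\lceil\log_2u\rceil$. The \emph{classes} of a set $I\subseteq W$ are the nonempty sets
\[
\{w\in I: w\equiv b \pmod q\},\qquad q\text{ one of the first $P$ primes},\quad 0\le b<q.
\]
Classes with different labels $(q,b)$ count as different, so each item of $I$ lies in exactly $P$ classes. Our order is \textsc{Order}$(W)$, computed by Algorithm \ref{alg:order}.

\begin{algorithm}[H]
\caption{Choosing the order}\label{alg:order}
\begin{algorithmic}[1]
\Procedure{Order}{$I$}
  \If{$I=\emptyset$}
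    \State \Return the empty sequence
  \EndIf
  \State query $I$ and every class of $I$
  \State $U\gets\{r:|A_r\cap I|>K\}$ and $H\gets\emptyset$
  \While{$U\ne\emptyset$}
    \State $C\gets$ a class maximizing $|\{r\in U:A_r\cap C\ne\emptyset\}|\,/\,|C|$
    \State add the items of $C$ to $H$, and delete from $U$ every $r$ with $A_r\cap C\ne\emptyset$
  \EndWhile
  \State \Return \Call{Order}{$H$}, followed by the items of $I\setminus H$ in any order
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Consider one call with $I\ne\emptyset$. Two distinct items share at most $\log_2u$ classes, because their difference has at most that many prime factors. Since $K\log_2u\le P/2$, we obtain:
\begin{itemize}
\item[$(*)$] If $X\subseteq I$ and $|X|\le K$, then for each $w\in X$ at least $P/2$ classes $C$ satisfy $X\cap C=\{w\}$.
\end{itemize}

\emph{The loop ends with $|H|\le|I|/2$.} For $r\in U$, applying $(*)$ to any $K$ elements of $A_r\cap I$ shows that $A_r$ meets at least $KP/2$ classes. In a given iteration, let $\theta(C)$ be the fraction of indices $r\in U$ for which $A_r$ meets $C$. Then
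\[
\sum_C\theta(C)\ge\frac{KP}{2}\qquad\text{and}\qquad\sum_C|C|=P|I|,
\]
so the chosen class satisfies $|C|\le(2|I|/K)\,\theta(C)$. In particular $\theta(C)>0$, so $U$ shrinks and no class is chosen twice.

If the loop never runs, then $H=\emptyset$. Otherwise let $\theta_1,\dots,\theta_s$ be the fractions deleted in its iterations. Before the last iteration $U$ is nonempty, so
\[
1\le N\prod_{i<s}(1-\theta_i)\le N\exp\Bigl(-\sum_{i<s}\theta_i\Bigr).
\]
Thus $\theta_1+\dots+\theta_s\le\ln N+1\le K/4$, and $|H|\le(2|I|/K)(K/4)=|I|/2$.

\emph{The queries reveal the earliest elements.} The recursion produces a chain $W=I_0\supset I_1\supset\dots\supset\emptyset$ of prefixes of the final order. For a nonempty $A_r$, let $I_i$ be the last of them that it meets. The earliest element $w$ of $A_r$ lies in $I_i$. Also $|A_r\cap I_i|\le K$, since otherwise the loop would have made $I_{i+1}$ meet $A_r$. By $(*)$, some queried class $C$ has $A_r\cap C=\{w\}$. Every answer of size one names an element of $A_r$ through its sum, so $w$ is the earliest element named in this way.

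\emph{Cost.} The recursion has depth $O(\log u)$. By Chebyshev's bound the $P$-th prime is $O(P\log P)$, so each call has $\polylog(Nu)$ classes and at most that many iterations. Forming the classes, running one iteration and scanning the answers each take $(N+u)\polylog(Nu)$ time.
\end{proof}

\begin{cor}\label{cor:seeds}
If every profit is $-1$, an order and seed lists for it can be found deterministically in $O(u\polylog u)$ time.
\end{cor}
\begin{proof}
Let $B_j(z)=\sum_c z^c$, where $c$ ranges over the distinct sums of exactly $j$ items. All solutions with $j$ items have the same profit, so $A_j(c)$ is the set of $w\in W$ for which $z^{c-w}$ occurs in $B_{j-1}$. The size and the sum of $A_j(c)\cap C$ are therefore the coefficients of $z^c$ in
\[
B_{j-1}(z)\sum_{w\in C}z^w\qquad\text{and}\qquad B_{j-1}(z)\sum_{w\in C}w\,z^w .
\]
Starting from $B_0=1$, we read off each $B_j$ from the nonzero terms of the first product with $C=W$. After that, a query to all $N=k^2u$ sets $A_j(c)$ costs $2k$ multiplications of polynomials of degree at most $ku$, which is $\Ot(u)$ time. Now apply Lemmas \ref{lem:order} and \ref{lem:seed}.
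\end{proof}

\begin{theorem}\label{thm:coin}
All-Target CoinChange has a deterministic algorithm with running time $O(u\polylog u+t\log u)$.
\end{theorem}
\begin{proof}
Combine Corollary \ref{cor:seeds} with Lemma \ref{lem:prop}.
\end{proof}

\begin{theorem}\label{thm:residue}
Residue Table has a deterministic algorithm with running time $O(u\polylog u)$.
\end{theorem}
\begin{proof}
Give every item profit $-1$, and combine Corollary \ref{cor:seeds} with Lemma \ref{lem:propmod}.
\end{proof}

\section{Conclusion}

The three theorems of Deng, Mao and Zhong follow from one exchange lemma, a dynamic program on candidate lists, and a greedy choice of residue classes. Deterministic witness finding, which their proof takes as an input, comes out of ours as a by-product of Lemma \ref{lem:order}.

\begin{thebibliography}{CMWW19}

\bibitem[AGMN92]{AGMN92}
N.~Alon, Z.~Galil, O.~Margalit, and M.~Naor.
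Witnesses for Boolean matrix multiplication and for shortest paths.
In \emph{FOCS}, pages 417--426, 1992.

\bibitem[ALLT11]{ALLT11}
Y.~Aumann, M.~Lewenstein, N.~Lewenstein, and D.~Tsur.
Finding witnesses by peeling.
\emph{ACM Transactions on Algorithms}, 7(2), 2011.

\bibitem[AN96]{AN96}
N.~Alon and M.~Naor.
Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions.
\emph{Algorithmica}, 16(4/5):434--449, 1996.

\bibitem[AT19]{AT19}
K.~Axiotis and C.~Tzamos.
Capacitated dynamic programming: Faster knapsack and graph algorithms.
In \emph{ICALP}, pages 19:1--19:13, 2019.

\bibitem[BS62]{BS62}
A.~Brauer and J.~E. Shockley.
On a problem of Frobenius.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 211:215--220, 1962.

\bibitem[CH20]{CH20}
T.~M. Chan and Q.~He.
More on change-making and related problems.
In \emph{ESA}, pages 29:1--29:14, 2020.

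\bibitem[Chv79]{Chv79}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem[CMWW19]{CMWW19}
M.~Cygan, M.~Mucha, K.~W\k{e}grzycki, and M.~W{\l}odarczyk.
On problems equivalent to $(\min,+)$-convolution.
\emph{ACM Transactions on Algorithms}, 15(1), 2019.

\bibitem[DMZ23]{DMZ23}
M.~Deng, X.~Mao, and Z.~Zhong.
On problems related to Unbounded SubsetSum: A unified combinatorial approach.
In \emph{SODA}, 2023. Statement numbers refer to arXiv:2202.13484.

\bibitem[EGH07]{EGH07}
D.~Eppstein, M.~T. Goodrich, and D.~S. Hirschberg.
Improved combinatorial group testing algorithms for real-world problem sizes.
\emph{SIAM Journal on Computing}, 36(5):1360--1375, 2007.

\bibitem[ES06]{ES06}
F.~Eisenbrand and G.~Shmonin.
Carath\'eodory bounds for integer cones.
\emph{Operations Research Letters}, 34(5):564--568, 2006.

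\bibitem[Jin24]{Jin24}
C.~Jin.
0-1 Knapsack in nearly quadratic time.
In \emph{STOC}, 2024. arXiv:2308.04093.

\bibitem[Kle22]{Kle22}
K.-M. Klein.
On the fine-grained complexity of the Unbounded SubsetSum and the Frobenius problem.
In \emph{SODA}, 2022.

\bibitem[Sei95]{Sei95}
R.~Seidel.
On the all-pairs-shortest-path problem in unweighted undirected graphs.
\emph{Journal of Computer and System Sciences}, 51(3):400--403, 1995.

\bibitem[SS71]{SS71}
A.~Sch\"onhage and V.~Strassen.
Schnelle Multiplikation gro{\ss}er Zahlen.
\emph{Computing}, 7:281--292, 1971.

\end{thebibliography}

\end{document}
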